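\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ind}[1]{\langle #1\rangle}

\begin{document}

\title{Any number of arc-disjoint out-branchings and in-branchings in semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bang-Jensen and Wang proved that a semicomplete digraph on at least five vertices has an out-branching and an in-branching which are arc-disjoint and have prescribed roots if and only if every pair of terminals can be joined to the roots by arc-disjoint paths. We extend this characterization to $p$ out-branchings and $q$ in-branchings with arbitrary roots. If the order is at least $3000(p+q)$, the branchings exist if and only if any $h(p,q)$ terminals can be covered by $p$ out-trees, and any $h(q,p)$ terminals by $q$ in-trees, with all these trees arc-disjoint. We show that the best value of $h(p,1)$ is exactly $2p-1$, that in general it is $\Theta(p+\sqrt q)$, and that $h(p,q)+h(q,p)=(2+o(1))(p+q)$. For digraphs of arbitrary order, one explicit choice of $O(p+q)$ terminals decides the problem.
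\end{abstract}

\noindent{\bf Keywords:} arc-disjoint branchings; semicomplete digraph; Steiner trees; Helly-type theorem

\section{Introduction}

We use the notation of \cite{book}. An {\bf out-tree} ({\bf in-tree}) is a tree whose arcs are directed away from (towards) one vertex, its {\bf root}. It is an {\bf out-branching} ({\bf in-branching}) if it is spanning. A digraph is {\bf semicomplete} if any two vertices are adjacent. Packings of branchings of a single kind are governed by the following theorem.

\begin{thm}[Edmonds \cite{edmonds}]\label{edm}
Let $R_1,\dots,R_t$ be nonempty vertex sets of a directed multigraph. There are arc-disjoint spanning out-forests with root sets $R_1,\dots,R_t$ if and only if every nonempty vertex set $X$ is entered by at least $|\{i:R_i\cap X=\emptyset\}|$ arcs.
\end{thm}

With one branching of each kind the problem is NP-complete, by a result of Thomassen (see \cite{bj91}). Bang-Jensen \cite{bj91} solved it for tournaments. Bang-Jensen and Wang found the following characterization for semicomplete digraphs and listed the exceptions of smaller order. They treated semicomplete compositions in \cite{comp}.

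\begin{thm}[\cite{bjw}]\label{bjw}
A semicomplete digraph on at least five vertices has an out-branching rooted at $u$ which is arc-disjoint from an in-branching rooted at $v$ if and only if it has arc-disjoint $(u,z)$- and $(w,v)$-paths for all vertices $z,w$.
\end{thm}

For more branchings, the earlier results known to us are sufficient conditions. Bang-Jensen and Yeo \cite{bjy} and Zhou, Bang-Jensen and Gao \cite{zbg} obtained such conditions for tournaments by packing strong spanning subdigraphs. Bang-Jensen, Jian, Lu and Wang \cite{bjlw} recently settled a conjecture of Thomassen by showing that every $(p+q+\max\{p,q\})$-arc-strong digraph has $p$ out-branchings and $q$ in-branchings, all arc-disjoint, with any prescribed roots. Here we give a necessary and sufficient condition for semicomplete digraphs, with no assumption on connectivity.

Let $p,q\ge1$ and $k=p+q$. Let $u_1,\dots,u_p,v_1,\dots,v_q$ be vertices, not necessarily distinct, of a digraph $D$ with vertex set $V$. For nonempty $Z,W\subseteq V$, a {\bf $(Z,W)$-system} consists of $k$ arc-disjoint trees: out-trees rooted at $u_1,\dots,u_p$, each containing $Z$, and in-trees rooted at $v_1,\dots,v_q$, each containing $W$. The pair $(Z,W)$ is {\bf feasible} if such a system exists. A $(V,V)$-system is a {\bf good packing}. Theorem \ref{bjw} says that for $k=2$ it suffices to test pairs of singletons. Our main result is the following.

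\begin{thm}\label{main}
There is a function $h$ such that a semicomplete digraph on at least $3000k$ vertices, with any prescribed roots, has a good packing if and only if every pair $(Z,W)$ with $|Z|\le h(p,q)$ and $|W|\le h(q,p)$ is feasible, and
\begin{itemize}
\item[(i)] $h(p,1)=2p-1$;
\item[(ii)] $h(p,q)\le\min\{2k-1,\ 10p+9\sqrt q\}$;
\item[(iii)] $h(p,q)\le 2p+o(k)$ as $k\to\infty$, uniformly in $p$ and $q$.
\end{itemize}
\end{thm}

For $k=2$ this is the condition of Theorem \ref{bjw}, although our bound on the order is larger. The next theorem shows that (i) is exact, that (ii) is best possible up to a constant factor for all $p,q$, and that the sum $h(p,q)+h(q,p)=(2+o(1))k$ is asymptotically best possible. It also shows that for every $k\ge3$ the test with singletons has infinitely many exceptions.

\begin{thm}\label{lower}
For all $p,q\geq 1$ there are arbitrarily large semicomplete digraphs with prescribed roots which have no good packing, although $(Z,V)$ is feasible whenever $|Z|<\max\{2p-1,\lfloor\sqrt{q/2}\rfloor\}$.
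\end{thm}

We will also see that a linear lower bound on the order is necessary in Theorem \ref{main}. With more terminals no such bound is needed, and a single pair decides the problem.

\begin{thm}\label{all}
Let $T$ be a spanning tournament of a semicomplete digraph $D$. Let $Z_0$ consist of one vertex of minimum in-degree in $T$ and all vertices of in-degree less than $40k$ in $T$. Define $W_0$ in the same way from the out-degrees. Then $|Z_0|,|W_0|<80k$, and for every choice of roots $D$ has a good packing if and only if $(Z_0,W_0)$ is feasible.
\end{thm}

{\bf Outline of the paper:} Section \ref{prelim} collects notation. The examples are in Section \ref{examples}, and Theorem \ref{all} is proved in Section \ref{extend}. In Section \ref{flows} we reduce the number of terminals by treating the in-trees as a flow. Section \ref{one} gives the exact bound for one in-tree, and Section \ref{final} completes the proof of Theorem \ref{main}.

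\section{Terminology and preliminaries}\label{prelim}

Throughout, $D$ is semicomplete, $n=|V|$, and $D\ind X$ is the subdigraph induced by $X$. Given a system, we call the arcs of its out-trees {\bf red} and those of its in-trees {\bf blue}. These arcs are {\bf used}, and all others are {\bf free}. Reversing all arcs exchanges the roles of the two colours. To {\bf prune} a tree is to delete the vertices that lie on no path between its root and its terminals.

A vertex is the head of at most $p$ red arcs and the tail of at most $q$ blue arcs. A set $S$ spans at most $k|S|$ used arcs.

\begin{lem}\label{count}
If each out-tree of a system has at most $t+1$ leaves, then at most $k|S|+pt$ used arcs have their tail in a given set $S$. In particular, a nonempty set of at least $t$ vertices contains a vertex which is the tail of at most $2k$ used arcs. The symmetric statement holds for in-trees and heads.
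\end{lem}
\begin{proof}
In an out-tree, the sum of $\max\{0,d^+(x)-1\}$ over all vertices is one less than the number of leaves. So each out-tree contributes at most $|S|+t$ arcs, and each in-tree at most $|S|$.
\end{proof}

For a directed multigraph $H$ on $V$ put
\[
\rho_H(X)=d^-_H(X)+|\{i:u_i\in X\}|.
\]
By Theorem \ref{edm}, $H$ has arc-disjoint out-branchings rooted at $u_1,\dots,u_p$ if and only if $\rho_H(X)\ge p$ for all nonempty $X$. As in Lov\'asz's proof \cite{lovasz} of that theorem, we uncross sets by means of
\begin{equation}\label{sub}
\rho_H(X)+\rho_H(Y)=\rho_H(X\cap Y)+\rho_H(X\cup Y)+d_H(X,Y),
\end{equation}
where $d_H(X,Y)$ counts the arcs between $X\setminus Y$ and $Y\setminus X$.

From Section \ref{extend} on we fix a spanning tournament $T$ of $D$. Degrees and neighbours then refer to $T$ unless another digraph is named. We fix a vertex $x_0$ of minimum in-degree and a vertex $y_0$ of minimum out-degree. For every $d$, at most $2d+1$ vertices have in-degree at most $d$, and the same holds for out-degrees.

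\section{Semicomplete digraphs that require many terminals}\label{examples}

\begin{proof}[Proof of Theorem \ref{lower}]
Both constructions contain a complete digraph on a set $C$ whose size is any prime greater than $k$. It has $k$ arc-disjoint hamiltonian cycles. We give each of the $k$ trees its own cycle, along which it will cover $C$, and its own vertex of $C$, called its {\bf port}. It suffices to construct digraphs without a good packing in which $(V-z,V)$ is feasible for the stated number of vertices $z$.

\medskip\noindent\emph{The bound $2p-1$.}
We may assume $p\ge2$. Let $S=\mathbb Z_{2p-1}$, where $i$ dominates $i+1,\dots,i+p-1$, and let $w$ be a further vertex. Add all arcs from $C$ to $w$, from $w$ to $S$ and from $S$ to $C$. Add also arcs from $w$ to the ports of $q-1$ of the in-trees. Put all roots in $C$. The vertices of $S$ have in-degree $p$, so in a good packing all arcs from $w$ to $S$ would be red. This leaves only $q-1$ arcs out of $w$, so there is no good packing.

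By symmetry it remains to show that $(V-0,V)$ is feasible. Delete from $D\ind{S+w}$ the arc from $w$ to $0$ and the arcs of the path $w,1,2,\dots,2p-2$. A set of $m$ vertices of $S$, with $1\le m\le 2p-2$, is still entered by at least $m(p-1)-\binom m2\ge p-1$ arcs, and $S$ is entered by $2p-3\ge p-1$ arcs. Theorem \ref{edm} gives $p-1$ arc-disjoint out-branchings of the remainder, rooted at $w$. These and the deleted path extend, through the arcs from the ports to $w$, to the required out-trees. Each in-tree uses the arcs from $S$ to its port. One of them leaves $w$ by the arc to $0$, and the others by the arcs to their ports.

\medskip\noindent\emph{The bound $m=\lfloor\sqrt{q/2}\rfloor$.}
We may assume $m\ge2$. Outside $C$ take vertices $s_0,\dots,s_m$, $z_1,\dots,z_m$, $o_1,\dots,o_m$ and $u_2,\dots,u_p$, and put $u_1=o_m$. Start with the {\bf special} arcs $s_{j-1}z_j$ and $o_js_j$ for $1\le j\le m$. Orient the other pairs among the vertices $z_j,s_j,o_j$ as follows: the $z$'s dominate the $s$'s and the $o$'s, the $s$'s dominate the $o$'s, and for $i<j$ we take $z_iz_j$, $s_js_i$ and $o_jo_i$. Each of $u_2,\dots,u_p$ dominates all other vertices and is dominated by $s_m$. Every vertex outside $C$ dominates $C$.

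Give level $j$ to $s_j$ and $z_j$, level $j-1$ to $o_j$, level $m$ to $u_2,\dots,u_p$, and level $-1$ to $C$. At most $4\binom m2<q$ non-special arcs increase the level. To each such arc $xy$ assign its own in-tree, root it at $y$, and add an arc from its port to $x$. Root one more in-tree at $s_m$ and add an arc from its port to $s_0$. Root the remaining in-trees at their ports.

Let $V_j$ be the set of vertices of level at least $j$. The number of arcs entering $V_j$ equals the number of in-trees rooted in $V_j$ if $j=0$, and exceeds it by one if $1\le j\le m$. So in a good packing no red arc enters $V_0$, and at most one enters each other $V_j$. Some red arc into $z_j$ does not come from $u_2,\dots,u_p$, and this arc enters $V_j$. Hence no arc $o_js_j$ is red. Now no red arc leaves $C\cup\{o_1,\dots,o_m\}$, which contains $u_1$. Thus there is no good packing.

To see that $(V-z_j,V)$ is feasible, let the in-tree assigned to $xy$ contain the path from its port through $x$ to $y$. Let the additional in-tree rooted at $s_m$ go from its port to $s_0$, and then from $s_{i-1}$ to $s_i$ through $o_i$ if $i\ne j$ and through $z_j$ if $i=j$. Complete all in-trees inside $C$ and by arcs into their ports. The first out-tree uses
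\[
o_mo_i\ (i<m),\quad o_js_j,\quad s_js_i\ (i<j),\quad s_{i-1}z_i\ (i\ne j),\quad z_is_i\ (i>j),\quad s_mu_i\ (i\ge2).
\]
The other out-trees are stars on $V\setminus C$. Each out-tree enters $C$ at its port.
\end{proof}

To see that the order matters, let $p=1$ and take a regular tournament $S$ on $2q-1$ vertices. Add a vertex $v=v_1=\dots=v_q$ dominated by $S$ and a vertex $u=u_1$ dominating $S+v$. In a good packing all arcs with tail in $S$ would be blue, so the out-branching would use all $2q$ arcs leaving $u$. Hence there is no good packing. However, $(Z,V)$ is feasible whenever $|Z|\le q$: use a star from $u$, take $q$ arc-disjoint in-branchings of $D-u$ by Theorem \ref{edm}, and extend them by unused arcs from $u$. This digraph has $2k-1$ vertices. So for large $k$ the bound $3000k$ in Theorem \ref{main} cannot be lowered below $2k$.

\section{Extending arc-disjoint trees to branchings}\label{extend}

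\begin{proof}[Proof of Theorem \ref{all}]
Only sufficiency needs a proof. Starting with $(Z_0,W_0)$, we enlarge a feasible pair $(Z,W)$ one vertex at a time. Let $d\ge40k$ be the smallest of the numbers $d^-(x)$ with $x\notin Z$ and $d^+(y)$ with $y\notin W$. By symmetry assume $d=d^-(z)$ with $z\notin Z$. We show that $(Z+z,W)$ is feasible.

The value $d$ never decreases during this process. So all vertices of $Z$ have in-degree at most $d$, and either $|W|=1$ or all vertices of $W$ have out-degree at most $d$. Hence $p|Z|$ and $q|W|$ are at most $(k-1)(2d+1)\le2kd$. We shall use twice that
\begin{equation}\label{num}
0\le m\le d+2k\ \text{ and }\ m(d-6k-m/2)\le2kd\quad\Longrightarrow\quad m<3k.
\end{equation}
Indeed, $m(d-6k-m/2)$ is concave and exceeds $2kd$ at $m=3k$ and at $m=d+2k$.

Choose a $(Z,W)$-system in which as many out-trees as possible contain $z$ and, subject to this, as few blue arcs as possible enter $z$. Prune it with respect to $Z+z$ and $W$. By Lemma \ref{count}, every set $S$ contains the tails of at most $k|S|+2kd$ used arcs, and likewise for heads. Suppose that some out-tree misses $z$.

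Let $U$ be the set of vertices that reach $z$ along free arcs. It is disjoint from that out-tree and hence from $Z$. Every arc entering $U$ is used. Some $z'\in Z$ is the tail of at most $2k$ used arcs, so $|U|\le d^-(z')+2k\le d+2k$. Summing in-degrees over $U$ gives
\[
d|U|\le |U|^2/2+k|U|+2kd,
\]
so $|U|<3k$ by (\ref{num}). Therefore the set $N$ of vertices $y\notin U$ for which $yz$ is blue has size at least $d-4k$. As $|N|>q$, we have $|W|\ge2$. Choose $w'\in W$ which is the head of at most $2k$ used arcs.

For $y\in N$ let $I_y$ be the in-tree containing $yz$, and let $U_y$ be the set of vertices reachable from $y$ along free arcs. Then $z\notin U_y$. If $w\in U_y\cap W$, the path from $w$ to the root of $I_y$ uses $yz$. Otherwise we could replace $yz$ by a free $(y,w)$-path and discard surplus arcs, obtaining an in-tree with fewer arcs into $z$. So every $w\in W$ lies in at most $q$ of the sets $U_y$. It follows that
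\[
N'=\{y\in N: w'\notin U_y,\ |U_y\cap W|\le5k\}
\]
has at least $d-4k-q-2d/5\ge19k$ elements.

Let $y\in N'$. Every arc leaving $U_y$ is used, so $|U_y|\le d^+(w')+2k\le d+2k$. Summing out-degrees over the $m$ vertices of $U_y\setminus W$ gives $dm\le m^2/2+5km+km+2kd$. By (\ref{num}) we get $|U_y|<8k$, so fewer than $8k$ free arcs leave $y$. Counting the free and the used arcs in $N'$ now gives $\binom{|N'|}2<9k|N'|$. Thus $|N'|\le18k$, a contradiction.
\end{proof}

\section{Arc-disjoint out-trees and flows}\label{flows}

Call a pair $(Z,W)$ {\bf $a$-low} if $Z=\{x_0\}$ or all vertices of $Z$ have in-degree less than $a$, and also $W=\{y_0\}$ or all vertices of $W$ have out-degree less than $a$. In this section and the next we make the following assumption.
\begin{quote}
$(*)$\quad $a$ is an integer with $40k\le a\le160k$ and $n\ge18a$, and $(Z,W)$ is an infeasible $a$-low pair with $Z\ne\{x_0\}$.
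\end{quote}
In particular $d^-(x_0)<a$. Put
\[
\Lambda=\{x:d^-(x)<4a\},\quad \Omega=\{x:d^-(x)<9a\},\quad R=\{x:d^+(x)<4a\},\quad L=V\setminus R.
\]
Then $|\Omega|<18a$ and $|R|<8a$. Vertices of $R$ have in-degree at least $14a$, and $d^-(y_0)\ge9a$. So $\Lambda\subseteq\Omega\subseteq L$ and $W\cap\Omega=\emptyset$. Our aim is to replace $Z$ by a small subset of $\Lambda$.

We first add arcs that do not affect feasibility, in the spirit of the Bondy--Chv\'atal closure. Obtain $D^*$ from $D$ by adding an unlimited number of parallel {\bf new} arcs
\begin{itemize}
\item[(N1)] from $x_0$ to each vertex outside $\Lambda$;
\item[(N2)] from each vertex of $\Lambda$ to each vertex outside $\Omega$;
\item[(N3)] from each vertex of $\Omega$ to each vertex of $R$;
\item[(N4)] from each vertex of $L$ to each vertex of out-degree less than $a$.
\end{itemize}
The arcs of $D$ are {\bf old}. A set entered by new arcs has infinite in-degree, also after finitely many arcs are deleted. A pair which is infeasible in $D^*$ is clearly infeasible in $D$.

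\begin{lem}\label{closure}
The pair $(Z,W)$ is infeasible in $D^*$.
\end{lem}
\begin{proof}
Otherwise take a pruned system with the fewest new arcs, and let $xy$ be one of them. In all four cases $d^-(y)-d^-(x)\ge3a$, so at least $3a-1$ vertices $c$ satisfy $xc,cy\in A(T)$.

Discard $c$ if $xc$ is blue. If $|Z|=1$, the out-trees are paths, and we also discard $c$ if $xc$ is red. If $|Z|\ge2$, choose $z'\in Z$ which is the tail of at most $2k$ used arcs. Discard $c$ unless $z'c$ is a free arc of $T$. Discard it also if $xc$ lies on the path from the root to $z'$ in some out-tree. Since $d^-(z')<a$, at most $a+3k$ vertices are discarded. For a remaining $c$, either $xc$ is free, or it is red and can be replaced in its tree by $z'c$.

Symmetrically, after discarding at most $a+3k$ further vertices, either $cy$ is free or it can be replaced by a free arc leaving $c$. As $3a-1>2a+6k$, some $c$ remains. Free $xc$ and $cy$, replace $xy$ by the path $xcy$, and discard surplus arcs. The resulting system has fewer new arcs, a contradiction.
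\end{proof}

A {\bf frame} in $D^*$ consists of in-trees $F_1,\dots,F_q$ and an arc set $f$, all arc-disjoint, such that
\begin{itemize}
\item each $F_j$ contains $W$ and has no old arc with tail in $L$;
\item $f$ is an acyclic union of $q$ arc-disjoint paths, possibly trivial, which join the roots of $F_1,\dots,F_q$ to $v_1,\dots,v_q$ in some order.
\end{itemize}
A frame contains $q$ arc-disjoint in-trees which are rooted at $v_1,\dots,v_q$ and contain $W$. Since the pairing is arbitrary, $f$ behaves as a flow. We may replace it by any arc set which avoids the $F_j$ and has the same out-degree minus in-degree at every vertex, and then delete cycles.

\begin{lem}\label{frame}
The in-trees of any $(Z',W)$-system in $D^*$ can be replaced by a frame which is arc-disjoint from the out-trees.
\end{lem}
\begin{proof}
Keep the out-trees and choose pruned in-trees with the fewest old arcs. In each in-tree, the vertices common to all paths from $W$ to the root form a path, its trunk. Suppose that a vertex $x\in L$ off the trunk has an old out-arc. Then $|W|\ge2$, and the path from some $w\in W$ avoids $x$. We can replace that arc by an arc $xw$ of type (N4), a contradiction. Let the $F_j$ be the subtrees rooted at the first vertices of the trunks, and obtain $f$ from the union of the trunks by deleting cycles.
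\end{proof}

\begin{lem}\label{sqrt}
There is a nonempty $Z'\subseteq\Lambda$ with $|Z'|\le10p+9\sqrt q$ such that $(Z',W)$ is infeasible.
\end{lem}
\begin{proof}
By repeatedly deleting a vertex of maximum in-degree from $T\ind L$, order $L$ as $\ell_1,\dots,\ell_{|L|}$ so that $\ell_j$ has the maximum in-degree $\Delta_j$ of $Q_j=T\ind{\{\ell_1,\dots,\ell_j\}}$. Let $E$ consist of $x_0$ and the vertices that occur more than $\sqrt q$ times among $v_1,\dots,v_q$. Then $|E|\le1+\sqrt q$. Put $E_j=E\cup\{\ell_1,\dots,\ell_j\}$.

By Lemma \ref{closure} there is a least $i\ge0$ such that $(E_i,W)$ is infeasible in $D^*$. By (N1), the pair $(E_i\cap\Lambda,W)$ is infeasible too. So we are done unless $i+1\ge10p+8\sqrt q$, which we now assume. Then $z=\ell_i\notin E$.

Choose out-trees containing $E_{i-1}$ and a frame, all arc-disjoint, such that as many out-trees as possible contain $z$. Arcs outside the out-trees and the frame are free. Some out-tree misses $z$. Hence every arc of $Q_i$ entering $z$ is red or in $f$, and at most $p-1$ are red. Let $Y$ be the set of tails of those in $f$, and put $m=|Y|\le q$. Since $\Delta_i\ge(i-1)/2$, we have
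\begin{equation}\label{mbig}
m\ge\Delta_i-p+1\ge4p+4\sqrt q.
\end{equation}

Let $B$ be the set of vertices that cannot be reached from $Y$ by using free arcs forwards and arcs of $f$ backwards. If such a path led from $y\in Y$ to $z$, we could switch $f$ along it and remove $yz$ from $f$. One more out-tree could then take $z$. So $z\in B$. No free arc enters $B$ and no arc of $f$ leaves $B$. Consequently at most $q$ arcs of $f$ enter $B$, and every other arc from $L\setminus B$ to $B$ is red.

We claim that $|B\cap L|\ge m-\sqrt q$. As $z\notin E$, at least $m-\sqrt q$ arcs of $f$ leave $z$, and their heads are in $B$. If all these heads lie in $\Omega$, then the arcs are old because $z\neq x_0$, so the heads are distinct and the claim holds. Otherwise some $x\in B$ has at least $9a-|R|>a$ in-neighbours in $L$. At most $k$ of them lie outside $B$, so $|B\cap L|\ge a-k\ge m$.

For $j\ge i$ put $b_j=\min\{m,|B\cap V(Q_j)|\}$, and choose $b_j$ vertices of $B\cap V(Q_j)$. At most $pm+q$ arcs go from $Y$ to them. Averaging the in-degrees in $Q_j$ over $Y$ gives
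\[
\Delta_j\ge\frac{m-1}2+b_j-p-\frac qm=b_j+p-1+\eta,
\qquad\text{where }\ \eta=\frac{m+1}2-2p-\frac qm>\frac74\sqrt q.
\]
For $j=i$, this and (\ref{mbig}) give $b_i\le m-\eta$.

Suppose that $j>i$ and $b_j>b_{j-1}$. Then $\ell_j\in B$ and $|B\cap V(Q_j)|=b_j$. So $\ell_j$ has at least $p+\eta$ in-neighbours in $L\setminus B$, and at least $\eta$ arcs of $f$ enter $B$ at $\ell_j$. There are thus at most $q/\eta$ such indices $j$. Therefore
\[
m-\sqrt q\le b_{|L|}\le m-\eta+\frac q\eta<m-\Big(\frac74-\frac47\Big)\sqrt q,
\]
a contradiction.
\end{proof}

The next lemma is the well-known sparsity of acyclic flows; see Karger and Levine \cite{kl}.

\begin{lem}\label{sparse}
In any frame, $f$ has at most $2\sqrt q\,|\Omega|$ old arcs with both ends in $\Omega$.
\end{lem}
\begin{proof}
List $\Omega$ according to an acyclic ordering of $(V,f)$. Each gap between consecutive vertices is crossed by at most $q$ of the arcs. So at most $\sqrt q\,|\Omega|$ of them cross more than $\sqrt q$ gaps. Each vertex is the tail of at most $\sqrt q$ of the remaining ones.
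\end{proof}

\begin{lem}\label{asym}
There is a nonempty $Z'\subseteq\Lambda$ such that $(Z',W)$ is infeasible, $|Z'|\le2k-1$ and $|Z'|\le2p+o(k)$.
\end{lem}
\begin{proof}
For a given frame let $H$ be $D^*$ without the arcs of the frame. The frame {\bf protects} a set if $\rho_H(S)\ge p$ for every $S$ meeting that set. A frame protecting $\Lambda$ would protect $V$ by (N1), contrary to Theorem \ref{edm} and Lemma \ref{closure}. Let $Z'$ be a minimal nonempty subset of $\Lambda$ which no frame protects. By Lemma \ref{frame}, $(Z',W)$ is infeasible. We may assume $|Z'|\ge2$.

Let $d'(z)$ be the in-degree of $z$ in $T\ind{Z'}$. For each $z\in Z'$ some frame protects $Z'-z$. For any such frame $H$ has at most $p-1$ arcs from $Z'$ to $z$, since otherwise the frame would protect $Z'$. Thus
\begin{equation}\label{through}
f\text{ has at least }d'(z)-p+1\text{ arcs from $Z'$ to }z.
\end{equation}
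Hence $d'(z)\le k-1$ for all $z\in Z'$, and $|Z'|\le2k-1$.

Fix $\varepsilon>0$, put $\beta=\lceil\varepsilon k\rceil$, and suppose that $|Z'|\ge2p+8\beta$. We derive a contradiction for large $k$. All implicit constants below depend only on $\varepsilon$.

The average of $d'$ is at least $p+4\beta-\frac12$, and $d'<|Z'|$. So at least $2\beta-\frac12$ vertices have $d'\ge p+2\beta$. Choose a set $G$ of $\beta$ of them which contains neither $x_0$ nor a vertex occurring more than $\beta$ times among $v_1,\dots,v_q$.

For $z\in G$ choose a frame protecting $Z'-z$ whose flow $f_z$ has the fewest arcs from $Z'$ to $z$. By (\ref{through}) there are more than $2\beta$ such arcs $yz$, so at least $\beta$ arcs $zx$ of $f_z$ leave $z$. Each such $x$ lies in $\Omega$, since otherwise $yz$ and $zx$ could be replaced by an arc $yx$ of type (N2). All these arcs are therefore old. Choose sets $Y_z\subseteq Z'$ and $X_z\subseteq\Omega$ of $\beta$ such tails $y$ and $\beta$ such heads $x$.

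Apply the Cauchy--Schwarz inequality to the $\beta$ subsets $Y_z\times X_z$ of $\Omega\times\Omega$. It gives a vertex $z\in G$ with
\[
\sum_{g\in G}|(Y_z\times X_z)\cap(Y_g\times X_g)|\ge\frac{\beta^5}{|\Omega|^2}\ge\gamma\beta^3,\qquad\text{where }\gamma=(\varepsilon/2880)^2.
\]
Fix this $z$ and its frame. There are at least $\gamma\beta^3$ triples $(y,g,x)\in Y_z\times G\times X_z$ with $yg,gx\in A(D)$. By Lemma \ref{sparse}, all but $o(k^3)$ of them have $g\ne z$ and $yg,gx\in A(H)$.

For such a triple, replace $yz,zx$ in $f_z$ by $yg,gx$. This lowers $\rho_H(S)$ by at most one, and only if
\[
\text{(a) } g\in S\text{ and }y,x\notin S,\qquad\text{or}\qquad\text{(b) } y,x\in S\text{ and }g\notin S.
\]
Call $S$ {\bf tight} if it meets $Z'-z$ and $\rho_H(S)=p$. By the choice of $f_z$, each of these triples satisfies (a) or (b) for some tight $S$. We show that too few triples do so. Put $\delta=\gamma\beta/4$. For $c\in Z'-z$, call $g\in G$ {\bf $c$-bad} if some tight set containing $c$ is entered by at least $\delta$ arcs of $H\ind\Omega$ incident with $g$.

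\medskip\noindent{\bf Claim.} \emph{For each $c\in Z'-z$, the number of $c$-bad vertices is $o(k)$.}

\smallskip
By (\ref{sub}), the tight sets containing $c$ are closed under union and intersection, and $d_H(S,S')=0$ for any two of them. If $g$ is $c$-bad as a head, let $S_g$ be the smallest of these sets containing $g$. If it is $c$-bad as a tail, let $S_g$ be the largest one avoiding $g$. In both cases $S_g$ witnesses that $g$ is $c$-bad.

Consider $c$-bad vertices of the same kind, no two of which are joined by an arc of $f_z$. Any two of them, $g$ and $g'$, are joined by an arc of $H$. This arc does not join $S_g\setminus S_{g'}$ to $S_{g'}\setminus S_g$, so the extremal choice of these sets implies that one contains the other. Divide the vertices into $O(1)$ groups within which $|S_g\cap\Omega|$ varies by at most $\delta/2$. In a group, take the largest set in the case of heads and the smallest in the case of tails. Each member of the group is incident with at least $\delta/2$ arcs entering this set, so the group has at most $2p/\delta=O(1)$ members.

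Thus the graph formed by $f_z$ on the $c$-bad vertices has bounded independence number. It has $O(k^{3/2})$ edges by Lemma \ref{sparse}, so it has $O(k^{3/4})$ vertices by Tur\'an's theorem. This proves the claim.

\medskip
For (b), fix $y$ and a vertex $g$ which is not $y$-bad. Then $x$ must lie in the largest tight set containing $y$ and avoiding $g$, which leaves fewer than $\delta$ choices. So (b) accounts for at most $\delta\beta^2+o(k^3)$ triples.

For (a), let $S(g)$ be the smallest tight set containing $g\in G-z$. By Lemma \ref{sparse}, all but $o(k)$ of these vertices $g$ have at least $p+\beta$ in-neighbours in $H\ind{Z'-z}$, and then at least $\beta$ of those lie in $S(g)$. If such a $g$ is the head of at least $\delta$ arcs of $H\ind\Omega$ entering $S(g)$, it is $c$-bad for at least $\beta$ vertices $c$. By the claim this holds for at most $|Z'|\,o(k)/\beta=o(k)$ vertices $g$. For every remaining $g$ there are fewer than $\delta$ choices of $y$. So (a) also accounts for at most $\delta\beta^2+o(k^3)$ triples.

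Altogether $\gamma\beta^3\le\gamma\beta^3/2+o(k^3)$, which is false for large $k$.
\end{proof}

\section{Out-branchings arc-disjoint from one in-tree}\label{one}

We keep assumption $(*)$ and the digraph $D^*$. The proof below reroutes the in-tree inside a set that violates Edmonds' condition. A related rerouting of a path appears in \cite[Lemma 3.5]{bjlw}.

\begin{lem}\label{exact}
If $q=1$, there is a nonempty $Z'\subseteq\Lambda$ with $|Z'|\le2p-1$ such that $(Z',W)$ is infeasible.
\end{lem}
\begin{proof}
Write $\rho=\rho_{D^*}$. By (N1), every nonempty set $X$ with $\rho(X)$ finite meets $\Lambda$. If $\rho(X)<p$, one vertex of $X\cap\Lambda$ will do. So assume that $\rho(X)\ge p$ for all nonempty $X$.

Let $X_1,\dots,X_t$ be the minimal nonempty sets with $\rho(X_i)=p$, and let $X^*$ be their union. They exist because $\rho(V)=p$, and they are disjoint by (\ref{sub}). As $D$ is semicomplete,
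\[
tp\ge\rho(X^*)+\sum_{i<j}|X_i||X_j|\ge p+\binom t2.
\]
Hence $t\le2p$. If $t=2p$, then $\rho(X^*)=p$ and all $X_i$ are singletons, so $X^*\subseteq\Lambda$. Let $Z'$ consist of one vertex of $X_i\cap\Lambda$ for each $i\le\min\{t,2p-1\}$, and suppose that $(Z',W)$ is feasible.

Call an in-tree $I$ of $D^*$ {\bf admissible} if it is rooted at $v_1$, contains $W$, and $H=D^*-A(I)$ satisfies $\rho_H(X)\ge p$ for every $X$ meeting $Z'$. By our supposition such a tree exists. Let $r$ be the minimum of $\rho_H$ over nonempty sets, and call the sets attaining it {\bf critical}. Choose an admissible $I$ which maximizes $r$ and, subject to this, minimizes the largest number $\nu$ of pairwise disjoint critical sets. We may assume that $I$ is pruned. By Theorem \ref{edm} and Lemma \ref{closure}, $r<p$. So critical sets avoid $Z'$, and by (N2) they lie in $\Omega$.

No critical set contains any $X_i$. This is clear if $t<2p$. If $t=2p$, then $\rho_H(X^*)=\rho(X^*)$, so $I$ does not enter $X^*$. Since $I$ is pruned and $W\cap X^*=\emptyset$, it avoids $X^*$. For $X$ meeting $X^*$ we then get $\rho_H(X)\ge\rho(X\cap X^*)+\rho_H(X\cup X^*)-p\ge p$ from (\ref{sub}). In both cases we conclude that
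\begin{equation}\label{slack}
\rho(Y)\ge p+1\ge r+2\quad\text{for every nonempty subset $Y$ of a critical set.}
\end{equation}

For $X\subseteq V$, let $H_X$ be $H$ together with all arcs of $D^*\ind X$. Call a critical set $X$ {\bf flexible} if $\rho_{H_X}(Y)\ge r+1$ for all nonempty $Y\subsetneq X$. Minimal critical sets are flexible. Let $X$ be a maximal flexible set.

\medskip\noindent\emph{Step 1: repacking $X$.}
By (\ref{slack}), at least two arcs of $I$ enter $X$. Call such an arc {\bf first} if it is the first arc entering $X$ on the path of $I$ from some vertex of $W$. Choose a first arc $x^*y^*$ as follows. If some first arcs have their tails in $R$, take a hamiltonian path $P$ of the subtournament of $T$ on these tails, and let $x^*$ be its last vertex. Otherwise take any first arc. Let $w^*\in W$ be a vertex whose path first enters $X$ by $x^*y^*$. Let $M$ be the set of arcs of $I$, other than $x^*y^*$, which enter $X$.

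We apply Theorem \ref{edm} in $D^*\ind X$ with the following $r+2$ root sets: one singleton for each arc of $H$ entering $X$ (its head), one singleton for each $u_i\in X$, the set $\{y^*\}$, and the set of heads of $M$. For a nonempty $Y\subsetneq X$ which meets one of the last two sets, the condition follows from flexibility. If $Y$ meets neither, it follows from $\rho_{H_X}(Y)=\rho(Y)\ge r+2$. So the forests exist. Let $F$ be the one rooted at $y^*$, and put
\[
G=H_X-A(F),\qquad G^+=G+M.
\]
The other forests show that $\rho_G\ge r$ and $\rho_{G^+}\ge r+1$ on the nonempty subsets of $X$. Also $\rho_G(X)=r$. So for $Y$ meeting $X$, (\ref{sub}) gives
\begin{equation}\label{keep}
\rho_G(Y)\ge\rho_G(Y\cup X)=\rho_H(Y\cup X).
\end{equation}
On sets disjoint from $X$ the functions $\rho_G$, $\rho_{G^+}$ and $\rho_H$ agree. Thus $\rho_G\ge r$ on all nonempty sets, and $\rho_G\ge p$ on the sets meeting $Z'$.

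\medskip\noindent\emph{Step 2: every minimal nonempty set $X'$ with $\rho_{G^+}(X')=r$ is disjoint from $X$.}
Suppose that $X'$ meets $X$, and put $U=X\cup X'$. By Step 1, $X'\not\subseteq X$ and no arc of $M$ enters $X'$. By (\ref{keep}), $U$ is critical. Let $G'$ be $G$ together with the arcs of $M$ whose tails lie in $U$. Then $G'\subseteq H_U$, and $\rho_{G'}=\rho_{G^+}$ on the subsets of $X'$.

Let $\emptyset\ne Y\subsetneq U$. As $X$ and $X'$ intersect, $Y$ meets one of them in a nonempty proper subset. If it is $X'$, then
\[
\rho_{G'}(Y)\ge\rho_{G'}(Y\cap X')+\rho_{G'}(Y\cup X')-r\ge r+1.
\]
If it is $X$, the same calculation applies with $H_X$ and $X$ in place of $G'$ and $X'$. Either way $\rho_{H_U}(Y)\ge r+1$. So $U$ is flexible, contrary to the choice of $X$.

These minimal sets $X'$ are therefore critical and disjoint from the critical set $X$. Hence there are at most $\nu-1$ pairwise disjoint nonempty sets with $\rho_{G^+}=r$.

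\medskip\noindent\emph{Step 3: rebuilding the in-tree.}
The arcs outside $G^+$ are those of $F$, the arc $x^*y^*$, and the arcs of $I$ with head outside $X$. Along them $w^*$ reaches $x^*$. Moreover $x^*$ reaches $v_1$, because $F$ leads from $y^*$ to the last vertex of $X$ on the $(w^*,v_1)$-path of $I$. Every other vertex of $W$ reaches $v_1$ or the tail of a first arc.

For each first arc $xy\in M$ we add one arc. If $x\in L$, add an arc $xw^*$ of type (N4); note that $|W|\ge2$, as there are two first arcs. If $x\in R$, add the arc $xx^+$ of $P$. Now all vertices of $W$ reach $v_1$, so these arcs contain an in-tree $I'$ which is rooted at $v_1$ and contains $W$. Put $H'=D^*-A(I')$.

Apart from copies of new arcs, $H'$ lacks only arcs $xx^+$ of $G^+$. If $xx^+$ enters a set, then so does either $xy$, which is in $H'$ but not in $G$, or an arc $yx^+$ of type (N3). Hence $\rho_{H'}\ge\rho_G$. So $I'$ is admissible and $\rho_{H'}\ge r$ on nonempty sets. A nonempty set with $\rho_{H'}=r$ avoids $Z'$, so by (N2) it lies in $\Omega$. No arc $xx^+$ enters it, and thus it has $\rho_{G^+}=r$. By Step 2, $I'$ contradicts the choice of $I$.
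\end{proof}

\section{Arc-disjoint out- and in-branchings}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h(p,q)$ be the least positive integer such that, whenever $(*)$ holds, there is a nonempty $Z'\subseteq\Lambda$ with $|Z'|\le h(p,q)$ and $(Z',W)$ infeasible. Lemmas \ref{sqrt}, \ref{asym} and \ref{exact} give the upper bounds in (i)--(iii).

If $D$ has a good packing, then every pair is feasible. Suppose that it has none and that $n\ge3000k$. By Theorem \ref{all}, the $40k$-low pair $(Z_0,W_0)$ is infeasible. If $Z_0=\{x_0\}$, put $Z=Z_0$. Otherwise apply the definition of $h$ with $a=40k$. In both cases we obtain an infeasible $160k$-low pair $(Z,W_0)$ with $|Z|\le h(p,q)$.

Since $n\ge18\cdot160k$, we may repeat this step with $a=160k$ in the digraph obtained by reversing all arcs. This gives an infeasible pair $(Z,W)$ with $|W|\le h(q,p)$, as required. Equality in (i) now follows from Theorem \ref{lower}.
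\end{proof}

We have not determined the exact best value of $h(p,q)$ for $q\ge2$, nor the best constant in place of $3000$.

\end{document}
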